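\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{First Main Theorem}
\newtheorem*{thmb}{Second Main Theorem}
\newtheorem*{thmc}{Third Main Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tC}{\widetilde{\operatorname{Cov}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{Exact Thresholds and Limit Laws\\ for Rational Points near Brownian Motion}
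\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\cN(\delta,Q)$ count the rational points with denominators at most $Q$ within distance $\delta/Q$ of the graph of Brownian motion. Adiceam, Pavlenkov and Zorin (2026) found the almost sure behaviour of this function outside a window of logarithmic width around $\delta=Q^{-5}$. They asked for its law inside that window.

\medskip\noindent The critical window is described here. For an arbitrary map $\delta:\N\to(0,1]$, necessary and sufficient conditions are given for the almost sure asymptotic formula, for eventual vanishing and for eventual non--vanishing. For instance, when $\delta Q^5=(\log Q)^a$, the asymptotic formula holds if, and only if, $a>1$. When $\delta Q^5$ has a positive limit, the number of distinct points is asymptotically Poisson, whereas $\cN(\delta,Q)$ has a compound Poisson limit. When $\delta Q^5\to\infty$, a central limit theorem holds, with a variance which passes through three regimes.

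\medskip\noindent An almost sure error term is also obtained which is uniform in $\delta$ and optimal up to a power of a logarithm. Finally, the counting theorem for a general approximation function is freed from its monotonicity assumption, and the exponent $9/10$ in its error term is lowered to the optimal value $4/5$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Counting Problem}

Let $B$ be a standard linear Brownian motion. Fix times $0<T_1<T_2$ and put $T=T_2-T_1$. Given $z\in\R^2$, let $d(z)$ be the distance in the sup--norm from $z$ to the graph $\{(t,B(t)):T_1\le t\le T_2\}$. The \emph{uniform counting function} is
\[
\cN(\delta,Q)=\sharp\left\{(p,q,r)\in\Z^3\;:\;1\le q\le Q,\quad d\left(\frac pq,\frac rq\right)\le\frac\delta Q\right\}.
\]
Under the further restriction $\gcd(p,q,r)=1$, each rational point is counted once, and the resulting function is denoted by $\cN^*(\delta,Q)$. Given a map $\xi:\N\to(0,1]$, the \emph{asymptotic counting function} $\widehat\cN_\xi(Q)$ is defined like $\cN(\delta,Q)$, with the radius $\xi(q)/(2q)$ in place of $\delta/Q$.

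The Area Heuristic predicts that $\cN(\delta,Q)$ is comparable to $Q^3$ times the area of the $(\delta/Q)$--neighbourhood of the graph. This area is of order $\sqrt{\delta/Q}$, which leads to the notation
\[
\lambda=\sqrt{\delta Q^5},\qquad \kappa=\frac{4T}{3\sqrt\pi},\qquad f_q=q^{3/2}\sqrt{\xi(q)},\qquad \Xi(Q)=\sum_{q\le Q}f_q .
\]
When $\delta=\delta(Q)$ depends on $Q$, one also writes $\lambda=\lambda(Q)$.

\subsection{From Regular Curves to Brownian Motion}

For sufficiently smooth planar curves with non--vanishing curvature, the Area Heuristic is known when $\delta\gg Q^{-1+\eta}$ for some $\eta>0$; see Vaughan and Velani~\cite{VV} and Huang~\cite{H}. The Diophantine study of the Brownian graph goes back to Sprind\v{z}uk~\cite{Sp}, who proved that it is extremal. The counting problem was taken up by Adiceam, Pavlenkov and Zorin~\cite{APZ}. Their Second Main Theorem reads as follows.

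\begin{thm}[Adiceam, Pavlenkov \& Zorin, 2026]\label{apz}
Let $\delta:\N\to(0,1/4)$ satisfy $\limsup\delta(Q)<1/4$, and let $\eta>0$. If $\delta Q^5\gg(\log Q)^{2+\eta}$, then $\cN(\delta,Q)\sim\kappa\lambda$ almost surely. If $\delta Q^5\ll(\log Q)^{-2-\eta}$, then almost surely $\cN(\delta,Q)=0$ for all large $Q$.
\end{thm}

They also show that $\cN(\delta,Q)/\lambda\to\kappa$ in probability as soon as $\lambda\to\infty$. They leave open the law of the counting function in the remaining window, and suggest that it might be Poisson when $\lambda\asymp1$.

The First Main Theorem of~\cite{APZ} concerns maps $\xi<1/2$ such that $\xi(q)/q$ is nonincreasing. It gives $\widehat\cN_\xi(Q)$ the almost sure main term $2\sqrt{2/\pi}\,T\,\Xi(Q)$, with an error term containing the power $\Xi(Q)^{9/10+\eta}$. The sequel~\cite{APZ2} determines the order of magnitude of the count for a class of deterministic fractal curves and leaves the Brownian results unchanged. For central limit theorems in the different setting where a Lebesgue--random point is approximated, see~\cite{DFV,BG}.

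\subsection{Thresholds, Limit Laws and Error Terms}

The first result replaces the two conditions of Theorem~\ref{apz} with exact criteria. No regularity is required of the map $\delta$. Set
\[
\lambda_j^-=\min_{2^j\le Q<2^{j+1}}\lambda(Q),\qquad
\lambda_j^+=\max_{2^j\le Q<2^{j+1}}\lambda(Q),\qquad
\underline\lambda(Q)=Q^3\min_{n\le Q}\sqrt{\frac{\delta(n)}n}.
\]
Note that $\underline\lambda=\lambda$ when $\delta(Q)/Q$ is nonincreasing.

\begin{thma}[Exact Thresholds]
Let $\delta:\N\to(0,1]$ be any map. Each of the following events has probability one if the accompanying condition holds, and probability zero otherwise.
\begin{itemize}
\item[(a)] The event that $\cN(\delta,Q)\sim\kappa\lambda(Q)$ as $Q\to\infty$. The condition is
\[\sum_j(\lambda_j^-)^{-2}<\infty.\]
\item[(b)] The event that $\cN^*(\delta,Q)\sim\kappa\lambda(Q)/\zeta(3)$ as $Q\to\infty$. The condition is
\[\sum_j\exp(-\theta\lambda_j^-)<\infty\qquad\text{for every }\theta>0.\]
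\item[(c)] The event that $\cN(\delta,Q)=0$ for all large $Q$. The condition is $\sum_j\lambda_j^+<\infty$.
\item[(d)] The event that $\cN(\delta,Q)\ge1$ for all large $Q$. The condition is
\[\lambda(Q)\to\infty\qquad\text{and}\qquad\sum_Q\frac{\underline\lambda(Q)}Q\exp\left(-\frac{\kappa\,\underline\lambda(Q)}{\zeta(3)}\right)<\infty.\]
\end{itemize}
\end{thma}

The sufficiency of the condition in (c) is already proved in~\cite[\S3.3]{APZ}. As an illustration, take $\delta Q^5=(\log Q)^a$ for large $Q$. The almost sure behaviour is then as follows.
\begin{center}
\begin{tabular}{c|l}
$a<-2$ & $\cN$ vanishes eventually\\
$-2\le a\le0$ & $\cN$ is infinitely often zero and infinitely often positive\\
$0<a\le1$ & the asymptotic formula holds for $\cN^*$ and fails for $\cN$\\
$a>1$ & both asymptotic formulae hold
\end{tabular}
\end{center}
For nondecreasing $\lambda$, the condition in (b) means that $\lambda(Q)/\log\log Q\to\infty$. The thresholds for $\cN$ and $\cN^*$ differ because a single point with small denominator $q$ is counted $\lfloor Q/q\rfloor$ times by $\cN$.

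The next statement requires some constants. Let $\rho(u)$ be the covariance of the ranges (maximum minus minimum) of $B$ over $[0,2]$ and over $[|u|,|u|+2]$. Put
\[
c_1=\frac4{3\sqrt\pi}\left(\frac{2\zeta(2)}{\zeta(3)}-1\right),\qquad
c_2=\frac{12}{\pi^2}\left(\log2-\frac2\pi\right),\qquad
c_3=\frac19\int_{-2}^2\rho .
\]
All three are positive (see Section~\ref{secS} for $c_3$). Define
\begin{equation}\label{MV}
M=\kappa\sqrt{\delta Q^5}+\frac{2T}3\,\delta Q^2,\qquad
V=T\left(c_1\sqrt{\delta Q^5}+c_2\,\delta Q^3\log Q+c_3\,\delta^2Q^4\right).
\end{equation}

\begin{thmb}[Limit Laws]
Let $\delta:\N\to(0,1]$ be any map.
\begin{itemize}
\item[(a)] If $\lambda(Q)\to\lambda_0<\infty$, then $(\cN^*(\delta,Q),\cN(\delta,Q))$ converges in law to
\[\Big(\sum_{k\ge1}Y_k,\ \sum_{k\ge1}kY_k\Big),\]
where the $Y_k$ are independent Poisson variables with means
\[\frac{\kappa\lambda_0}{\zeta(3)}\left(\frac1{k^3}-\frac1{(k+1)^3}\right).\]
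\item[(b)] If $\lambda(Q)\to\infty$, then $(\cN(\delta,Q)-M)/\sqrt V$ converges in law to a standard normal variable.
\end{itemize}
\end{thmb}

The Poisson law suggested in~\cite{APZ} thus holds for $\cN^*$. It fails for $\cN$ when $\lambda_0>0$: the ratio of the variance of the limit to its mean is $2\zeta(2)/\zeta(3)-1\approx1.74$.

The three terms in $V$ come respectively from individual points, from vertical lines whose abscissa has a small denominator, and from the fluctuations of the area of the neighbourhood. The first dominates when $\delta Q(\log Q)^2\to0$, the third when $\delta Q/\log Q\to\infty$, and the second between these two scales.

\begin{thmc}[Error Terms]
\begin{itemize}
\item[(a)] Almost surely, there is a constant $C$ such that for all $Q\ge1$ and all $\delta\in(0,1]$,
\[
|\cN(\delta,Q)-M|+\left|\cN^*(\delta,Q)-\frac M{\zeta(3)}\right|\le C\sqrt V\,\log^4\frac{2Q}\delta .
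\]
\item[(b)] Let $\xi:\N\to(0,1]$ be any map. If $\Xi$ is bounded, then so is $\widehat\cN_\xi$ almost surely. Otherwise, almost surely as $Q\to\infty$,
\[
\widehat\cN_\xi(Q)=\frac{2\sqrt2}{\sqrt\pi}\,T\,\Xi(Q)+O\left(\sqrt{\Upsilon(Q)}\,\log^3\Xi(Q)\right),
\]
where
\[
\Upsilon(Q)=\Xi(Q)+\sum_{q,q'\le Q}f_qf_{q'}\left(\frac1{\operatorname{lcm}(q,q')}+\frac{\xi(q)}q\right)\ll\Xi(Q)^{8/5}.
\]
If $\xi(q)\ll q^{-1-\eta}$ for some $\eta>0$, then $\Upsilon(Q)\ll\Xi(Q)$.
\end{itemize}
\end{thmc}

By the Second Main Theorem, the error in (a) is not $o(\sqrt V)$ for any map $\delta$ with $\lambda\to\infty$. The error in (b) is always $O(\Xi^{4/5}\log^3\Xi)$, and the exponent $4/5$ cannot be lowered when $\xi$ is constant (see the end of Section~\ref{secthird}). The powers of the logarithms are not claimed to be optimal.

\paragraph{Organisation of the paper.} As in~\cite[\S2]{APZ} and~\cite{APZ2}, the neighbourhood of the graph is cut into vertical sections. The rational points above an abscissa $a/b$ form a set of period $1/b$, and Brownian motion becomes equidistributed modulo $1/b$ in a time of order $b^{-2}$. This is what makes the counts on distinct sections almost uncorrelated.

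Section~\ref{sec2} derives all the results except the central limit theorem from three propositions. These are proved in Sections~\ref{sec3} and~\ref{sec4}. The central limit theorem is the subject of Section~\ref{sec5}.

\paragraph{Notation and standard facts.} Implicit constants may depend on $T_1$ and $T_2$. The proofs use the radius $\eps=\delta/Q$, and $N(\eps,Q)$, $N^*(\eps,Q)$, $M(\eps,Q)$ and $V(\eps,Q)$ denote the above quantities in this variable. Thus $\lambda=\sqrt\eps\,Q^3$ and
\[V=T\left(c_1\sqrt\eps\,Q^3+c_2\,\eps Q^4\log Q+c_3\,\eps^2Q^6\right).\]
Given $q$ and $q'$, the letters $g$ and $m$ always stand for their greatest common divisor and their least common multiple. The reduced denominators of rationals $t$ and $t'$ are $b$ and $b'$, and $[b,b']=\operatorname{lcm}(b,b')$. Jordan's totient $\varphi_2$ is defined by $\sum_{k\mid q}\varphi_2(k)=q^2$. It satisfies $\varphi_2(q)\asymp q^2$ and
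\begin{equation}\label{jordan}
\sum_{q\le Q}\varphi_2(q)=\frac{Q^3}{3\zeta(3)}+O(Q^2).
\end{equation}

\begin{itemize}
\item[\textbf{(P1)}] \emph{Sections.} For $0\le\eps\le1$, the section $I(t,\eps)=\{y:d(t,y)\le\eps\}$ is the $\eps$--neighbourhood of the image under $B$ of the \emph{window} $[t-\eps,t+\eps]\cap[T_1,T_2]$. Call $t$ \emph{$\eps$--inner} if $T_1+\eps\le t\le T_2-\eps$. The range of $B$ over $[0,1]$ has moments of all orders, the first two being $\sqrt{8/\pi}$ and $4\log2$; see~\cite{Fe}. Hence $\E|I(t,\eps)|^k\ll_k\eps^{k/2}$ and
\[\E|I(t,\eps)|\le h(\eps):=4\sqrt{\eps/\pi}+2\eps,\]
with equality when $t$ is $\eps$--inner. Note that $M=TQ^3h(\eps)/3$.

\item[\textbf{(P2)}] \emph{A stationary measure.} Let $T_0=T_1/2$, and let $\psi$ be the $1$--periodic density of $B(T_0)$ modulo $1$. Define a probability measure by $\mathrm d\tP=\mathrm d\bP/\psi(B(T_0))$. Each of $\bP$ and $\tP$ is at most a constant times the other. Under both, the increments of $B$ after $T_0$ form a Brownian motion independent of the past. Let $\mathcal I$ be the $\sigma$--algebra of these increments. Under $\tP$, each $B(s)$ with $s\ge T_0$ is uniform modulo $1$ conditionally on $\mathcal I$. Consequently, if $A\subset\R$ is $1$--periodic with $|A|$ points per period, then
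\[\tE\left[\sharp(A\cap I(t,\eps))\mid\mathcal I\right]=|A|\cdot|I(t,\eps)|.\]

\item[\textbf{(P3)}] \emph{Abscissae.} If $q\eps\ll1$, there are $Tq+O(1)$ fractions $p/q$ which are $\eps$--inner, and $O(1)$ others with a nonempty section. The difference of $t=p/q$ and $t'=p'/q'$ lies in $m^{-1}\Z$, and each value is taken $g$ times per unit interval of values of $t$. In $[T_1,T_2]$, there are therefore $O(g)$ such pairs with $t=t'$ and $O(qq'u)$ with $0<|t-t'|\le u$.
\end{itemize}

\section{Counting Rational Points}\label{sec2}

This section states the three propositions on which the paper rests. It then deduces from them the Third Main Theorem, the First one, and part (a) of the Second one.

\subsection{Covariance Estimates and a Poisson Model}

\begin{prop}[Covariance Estimates]\label{cov}
\begin{itemize}
\item[(1)] Let $0\le\eps_1<\eps_2\le\eps\le1$ and $\theta=(\sqrt{\eps_2}-\sqrt{\eps_1})/\sqrt\eps$. Let $X_q$ be the number of pairs $(p,r)$ such that $p/q$ is $\eps$--inner and $\eps_1<d(p/q,r/q)\le\eps_2$. Then
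\[|\tC(X_q,X_{q'})|\ll\theta\left(g^2\sqrt\eps+gqq'\eps+(qq')^2\eps^2\right).\]
\item[(2)] Let $\xi:\N\to(0,1]$, $\eps_q=\xi(q)/(2q)$ and $K_q=\Xi(q)+2$. Let $X_q$ be the number of pairs $(p,r)$ such that $p/q$ is $\eps_q$--inner, $\gcd(p,q,r)\le K_q$ and $d(p/q,r/q)\le\eps_q$. Then
\[\sum_{q,q'\le Q}|\tC(X_q,X_{q'})|\ll\Upsilon(Q)\log K_Q.\]
\end{itemize}
\end{prop}

The truncation of the common divisor in (2) is a device of Schmidt~\cite{Sc}. Part (1) is used together with the following two sums, in which $\varphi$ is Euler's function:
\begin{align}
\sum_{q,q'\le Q}g^2&=\sum_{k\ge1}(2k-1)\sum_{n\le Q/k}\varphi_2(n)\sim\frac{Q^3}3\left(\frac{2\zeta(2)}{\zeta(3)}-1\right),\label{g2}\\
\sum_{q,q'\le Q}gqq'&=\sum_{n\le Q}\varphi(n)\left(\frac{Q^2}{2n}+O(Q)\right)^2\sim\frac{Q^4\log Q}{4\zeta(2)}.\label{g1}
\end{align}

The \emph{denominator} $q(z)$ of a rational point $z$ is the least $q\ge1$ with $qz\in\Z^2$. Thus $N(\eps,Q)$ is the sum of $\lfloor Q/q(z)\rfloor$ over the points with $d(z)\le\eps$. Let $\Pi$ be the point process on $\N\times[0,\infty)$ formed by the pairs $(q(z),\sqrt{d(z)})$.

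Its \emph{model} is the Poisson process $\Pi'$ with intensity $3\kappa\varphi_2(q)\,\mathrm dv$ on each half--line $\{q\}\times[0,\infty)$. For real $Q\ge1$, let $Z^*(v,Q)$ be the number of points of $\Pi'$ in $[1,Q]\times[0,v]$, and let $Z(v,Q)$ be the sum of $\lfloor Q/q\rfloor$ over these points. By~\eqref{jordan},
\begin{equation}\label{modelmean}
\E Z(v,Q)=\kappa vQ^3\left(1+O(1/Q)\right),\qquad \E Z^*(v,Q)=\frac{\kappa vQ^3}{\zeta(3)}\left(1+O(1/Q)\right).
\end{equation}

Given a real $R\ge2$, put $v_R=R^{-23/8}$, and let $\Pi_R$ and $\Pi'_R$ be the restrictions of the two processes to $[1,R]\times[0,v_R]$. Let $\tau_R$ be the power of $2$ in $(R^{-1/2}/2,R^{-1/2}]$. The $\sigma$--algebras $\mathcal S_R=\sigma(B(k\tau_R):k\ge0)$ increase with $R$. The total variation distance is denoted by $\tv$.

\begin{prop}[Poisson Approximation]\label{pois}
One has
\[\E\left[\tv\left(\operatorname{Law}(\Pi_R\mid\mathcal S_R),\operatorname{Law}(\Pi'_R)\right)\right]\ll R^{-1/8}.\]
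\end{prop}

\begin{prop}[Transference]\label{transfer}
Let $\mathcal Q$ be the set of integers $Q$ with $\lambda(Q)\le Q^{1/20}$, and let $v(Q)=\lambda(Q)/Q^3$. For each $Q\in\mathcal Q$, choose a set $A_Q\subset\Z^2$. Consider the two events
\begin{align*}
&(\cN^*,\cN)(\delta(Q),Q)\in A_Q\quad\text{for infinitely many }Q\in\mathcal Q,\\
&(Z^*,Z)(v(Q),Q)\in A_Q\quad\text{for infinitely many }Q\in\mathcal Q.
\end{align*}
If the second has probability zero, so has the first. Otherwise, the first has probability one.
\end{prop}

\subsection{Derivation of the Third Main Theorem}\label{secthird}

The following is the classical argument of Rademacher and Menshov.

\begin{lem}[Maximal Inequality]\label{RM}
Let $(Y_{k,l})_{k\le n,\,l\le n'}$ be an array of random variables. Assume that, for any partitions of the two index ranges into intervals, the second moments of the sums over the resulting boxes add up to at most $\Phi$. Then
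\[\E\max_{k_0,l_0}\Big(\sum_{k\le k_0,\,l\le l_0}Y_{k,l}\Big)^2\le\Phi\cdot\left(\log_22n\cdot\log_22n'\right)^2.\]
\end{lem}

\begin{proof}
Dyadic boxes come in at most $\log_22n\cdot\log_22n'$ shapes. Each initial rectangle is a disjoint union of dyadic boxes of distinct shapes. Apply the Cauchy--Schwarz inequality, and then the assumption to each shape.
\end{proof}

\begin{proof}[Proof of part (a)]
Let $\eps=2^{-i}$ and $Q=2^j$, where $i\ge0$ and $0\le j\le i+1$, and write $V=V(\eps,Q)$. For $\eps'\le\eps$ and $Q'\le Q$, let $N^\circ(\eps',Q')$ be the part of $N(\eps',Q')$ coming from $\eps$--inner abscissae. By (P1)--(P3),
\[\tE N^\circ(\eps',Q')=M(\eps',Q')+O(\sqrt\eps\,Q^2).\]
The difference $N-N^\circ$ is largest at $(\eps,Q)$, where its mean is $O(\sqrt\eps\,Q^2)$. Note that $\sqrt\eps\,Q^2\ll\sqrt V$.

Almost surely, no rational point lies on the graph. Take $n=Q^2$ and consider the radii $\eps'=\eps(k/n)^2$ with $0\le k\le n$. By Proposition~\ref{cov}(1), \eqref{g2} and~\eqref{g1}, Lemma~\ref{RM} applies under $\tP$ with $\Phi\ll V$. The maximum of $(N^\circ-\tE N^\circ)^2$ over these radii and over $Q'\le Q$ thus has mean $O((i+1)^4V)$. Between two consecutive radii, $N^\circ$ is monotonic and its mean changes by $O(\lambda/n)=O(\sqrt\lambda)$. Markov's inequality therefore gives, for a suitable constant $C_0$,
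\[\tP\Big(\sup_{\eps'\le\eps,\;Q'\le Q}|N(\eps',Q')-M(\eps',Q')|>C_0(i+1)^4\sqrt V\Big)\ll(i+1)^{-4}.\]
This is summable over $i$ and $j$. Every pair $(\eps',Q')$ with $\eps'\le1/Q'$ lies below one of the pairs $(\eps,Q)$, within a factor $2$ in each coordinate. The Borel--Cantelli Lemma yields the claim for $\cN$.

For $\cN^*$, use the identity $N^*(\eps,Q)=\sum_{k\le Q}\mu(k)N(\eps,\lfloor Q/k\rfloor)$, where $\mu$ is the M\"obius function, and the estimates
\[V(\eps,\lfloor Q/k\rfloor)\le\frac{V(\eps,Q)}{k^3},\qquad M(\eps,\lfloor Q/k\rfloor)=\frac{M(\eps,Q)}{k^3}+O\left(\frac{\sqrt\eps\,Q^2}{k^2}\right).\qedhere\]
\end{proof}

\begin{proof}[Proof of part (b)]
The denominator $q$ contributes $O(f_q)$ to the mean of $\widehat\cN_\xi$. This settles the bounded case, so assume that $\Xi\to\infty$.

\emph{The size of $\Upsilon$.} Since $f_q\le q^{3/2}$, splitting the sum at $q=\Xi^{2/5}$ shows that $\sum_{q\le Q}f_qq^{-s}\ll\Xi^{1-2s/5}$ for $s\in\{1/2,1\}$. As $m\ge\sqrt{qq'}$, this gives $\Upsilon\ll\Xi^{8/5}$. If $\xi(q)\ll q^{-1-\eta}$ with $0<\eta<1$, then $\sum f_q\xi(q)/q$ converges and
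\[\sum_{q'\le q}\frac{f_{q'}}m\ll\frac1q\sum_{k\mid q}k\sum_{l\le q/k}(kl)^{-\eta/2}\ll q^{-\eta/2}\sum_{k\mid q}1\ll1.\]
Hence $\Upsilon\ll\Xi$ in that case.

\emph{The mean.} The inequality $m\le qq'$ and the Cauchy--Schwarz inequality give, respectively,
\[\sum_{q\le Q}\frac{f_q}q\le\sqrt\Upsilon\qquad\text{and}\qquad\sum_{q\le Q}q\,\xi(q)=\sum_{q\le Q}f_q\sqrt{\frac{\xi(q)}q}\le\sqrt\Upsilon.\]
By (P1)--(P3),
\begin{equation}\label{meanxi}
\tE\,\widehat\cN_\xi(Q)=\frac{2\sqrt2}{\sqrt\pi}\,T\,\Xi(Q)+T\sum_{q\le Q}q\,\xi(q)+O\Big(\sum_{q\le Q}\frac{f_q}q\Big),
\end{equation}
which is the stated main term up to $O(\sqrt\Upsilon)$. Let $X_q$ be as in Proposition~\ref{cov}(2). The mean number of triples with denominator $q$ omitted from $X_q$ is
\[\ll\frac{f_q}q+\sqrt{\eps_q}\sum_{k\mid q,\;k>K_q}\frac{q^2}{k^2}\ll\frac{f_q}q+\frac{f_q}{K_q}.\]
The sum of this over $q\le Q$ is $O(\sqrt\Upsilon+\log K_Q)$.

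\emph{The fluctuations.} Let $n$ be large, and let $Q_n$ be the largest $Q$ with $\Upsilon(Q)\le2^n$. For each integer $k\le2^n$, mark the first and the last $Q\le Q_n$ such that $k-1<\Xi(Q)\le k$, if there are any. Apply Lemma~\ref{RM}, with a single row, to the sums of $X_q-\tE X_q$ between consecutive marks. It shows that the maximum of $|\sum_{q\le Q}(X_q-\tE X_q)|$ over the marks has second moment $O(n^32^n)$.

Every $Q\le Q_n$ lies between two marks at which the means of $\sum_{q\le Q}X_q$ differ by $O(1)$, and this sum is monotonic. Applying Markov's inequality also to the omitted triples, one finds that, outside an event of probability $O(n^{-3})$, the error in the counting formula is $O(n^32^{n/2})$ for all $Q\le Q_n$. The Borel--Cantelli Lemma concludes the proof, since $\log\Upsilon\ll\log\Xi$.
\end{proof}

\begin{rem}
Let $\xi$ be constant, so that $Q^2\asymp\Xi^{4/5}$. By Proposition~\ref{cov}(1), the count over the inner abscissae $p/q$ has variance $O(q^2)$ for each $q$. The other abscissae contribute $O(\sqrt q)$ in mean. The error in part (b), divided by $Q^2$, is therefore uniformly integrable under $\tP$. By~\eqref{meanxi}, its mean tends to $T\xi/2$. Hence the error is not $o(\Xi^{4/5})$, even in probability.
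\end{rem}

\subsection{Derivation of the First Main Theorem and of the Critical Law}

\begin{proof}[Proof of the First Main Theorem]
One has $\sqrt V\ll\sqrt\lambda+\lambda/\sqrt Q$ and $M\sim\kappa\lambda$. By the Third Main Theorem, both asymptotic formulae thus hold almost surely along the integers with $\lambda(Q)\ge Q^{1/20}$. If there are infinitely many of these, the event and the condition in (c) both fail. By Proposition~\ref{transfer}, it remains to study the model along $\mathcal Q$. To prove that a condition is necessary, it is enough to produce infinitely many violations in the model with positive probability.

\medskip\noindent\emph{Sufficiency in (a) and (b).} Either condition forces $\lambda_j^-\to\infty$. Fix $\theta\in(0,1)$. When $\ell=vQ^3$ is large, there is $c=c(\theta)>0$ such that
\begin{equation}\label{tails}
\bP\left(|Z-\E Z|>\theta\ell\right)\ll_\theta\ell^{-2},\qquad\bP\left(|Z^*-\E Z^*|>\theta\ell\right)\le2e^{-c\ell}.
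\end{equation}
The second inequality is Chernoff's bound for a Poisson variable. For the first, note that the points with $q\le Q/\ell$ are absent with probability $1-O(\ell^{-2})$ and contribute $O(1/\ell)$ to the mean. The rest of $Z$ has $n$--th cumulant
\[3\kappa v\sum_{Q/\ell<q\le Q}\varphi_2(q)\lfloor Q/q\rfloor^n,\]
which is $O(\ell)$ for $n=2$ and $O(\ell^2)$ for $n=4$. Its fourth central moment is thus $O(\ell^2)$, and~\eqref{tails} follows.

Consider the pairs $(v,Q)$ of integral powers of $1+\theta$ with $2^{j-1}\le Q\le2^{j+2}$ and $vQ^3\ge\lambda_j^-/16$. Summed over these pairs, the bounds~\eqref{tails} give $O_\theta((\lambda_j^-)^{-2})$ and $O_\theta(\exp(-c\lambda_j^-/16))$. Under the respective conditions, these are summable in $j$. Each pair $(v(Q),Q)$ with $2^j\le Q<2^{j+1}$ lies between two of the above pairs whose coordinates differ by a factor $1+\theta$. Monotonicity, \eqref{modelmean} and the Borel--Cantelli Lemma give the asymptotic formulae up to a factor $1+O(\theta)$. Let $\theta$ tend to $0$.

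\medskip\noindent\emph{A reduction.} Let $Q_j\in[2^j,2^{j+1})$ attain $\lambda_j^-$, and put $v_j=v(Q_j)$. If $\lambda_j^-$ is bounded along a subsequence, then $\bP(Z(v_j,Q_j)=0)\gg1$ along it. The count then vanishes infinitely often with positive probability, so the events in (a), (b) and (d) have probability zero. In dealing with these three parts, one may thus assume that $\lambda_j^-\to\infty$.

The indices with $\lambda_j^->j$ contribute a convergent series in (a) and in (b). In the next two steps, $j$ is therefore restricted to large indices with $\lambda_j^-\le j$. For these, $Q_j\in\mathcal Q$.

\medskip\noindent\emph{Necessity in (a).} Put $C=2\kappa+1$ and
\[\mathcal R_j=\left\{q:\frac{Q_j}{2C\lambda_j^-}<q\le\frac{Q_j}{C\lambda_j^-}\right\}\times\left(\frac{v_j}2,v_j\right].\]
The intensity of $\Pi'$ gives $\mathcal R_j$ a mass $\asymp(\lambda_j^-)^{-2}$. If $(q,v)\in\mathcal R_j$, then $vq^3\asymp(\lambda_j^-)^{-2}$ and $2^j\asymp q\lambda_j^-$. Hence $(q,v)$ determines $j$ up to $O(1)$, and the sets $\mathcal R_j$ have bounded overlap. If the series in (a) diverges, their union has infinite mass. Almost surely, infinitely many of them then contain a point of $\Pi'$. Such a point forces $Z(v_j,Q_j)\ge\lfloor C\lambda_j^-\rfloor\ge2\kappa\lambda_j^-$.

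\medskip\noindent\emph{Necessity in (b).} Assume that $\sum\exp(-\theta\lambda_j^-)=\infty$, and put $\mu_j=\kappa\lambda_j^-/\zeta(3)$. Let $\eta>0$ be small, and choose an integer $L$ with $8^{1-L}<\eta$. Let $Y_j$ count the points of $\Pi'$ in $(2^{1-L}Q_j,Q_j]\times[0,v_j]$. These Poisson variables are independent along each residue class modulo $L$, and $\E Y_j\ge(1-\eta)\mu_j$ for large $j$. By Stirling's formula, for large $j$,
\[\bP\left(Y_j\ge(1+\eta)\mu_j\right)\ge\exp\left(-O(\eta^2\mu_j)\right)\ge\exp(-\theta\lambda_j^-),\]
provided that $\eta$ is small enough. By the second Borel--Cantelli Lemma, almost surely $Z^*(v_j,Q_j)\ge(1+\eta)\mu_j$ infinitely often.

\medskip\noindent\emph{Part (c).} If $Z(v(Q),Q)\ge1$ for some $Q\in[2^j,2^{j+1})$, then $\Pi'$ meets $[1,2^{j+1}]\times[0,8^{-j}\lambda_j^+]$. This has probability $O(\lambda_j^+)$. Conversely, such a $Q$ exists if $\Pi'$ meets $(2^{j-1},2^j]\times[0,8^{-j-1}\lambda_j^+]$. The latter events are independent, with probabilities $\gg\min\{1,\lambda_j^+\}$. The two Borel--Cantelli Lemmas apply.

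\medskip\noindent\emph{Part (d).} Replace $v(Q)$ with $\min_{n\le Q}v(n)$. If the old count vanishes at $Q$, so does the new one. If the new count vanishes at $Q$, the old one vanishes at an index $n\le Q$ attaining the minimum. This index tends to infinity with $Q$, since $0<v(Q)\le Q^{-1/2}$. The event in (d) is therefore unchanged, and $\underline\lambda(Q)\ge\lambda(n)\to\infty$.

Next, replace $v(Q)$ with $\min\{v(Q),Q^{-3+1/20}\}$. This does not affect the convergence of the series. By the first paragraph of the proof, it changes the event only by a null set. One may thus assume that $v$ is nonincreasing and that $\mathcal Q=\N$.

Klass's form of the Robbins--Siegmund criterion~\cite{Kl} states the following. Let $(U_i)$ be independent and identically distributed, and let $(x_n)$ be nonincreasing. Assume that $p_n=\bP(U_1<x_n)$ satisfies $p_n\to0$ and $np_n\to\infty$. Then the event that $\min_{i\le n}U_i\ge x_n$ infinitely often has probability one if, and only if, $\sum p_ne^{-np_n}=\infty$. Otherwise it has probability zero, by the Hewitt--Savage law.

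The first point of $\Pi'$ on $\{q\}\times[0,\infty)$ is distributed as the minimum of $\varphi_2(q)$ independent exponential variables of rate $3\kappa$. Take such variables for the $U_i$. Put $n_Q=\sum_{q\le Q}\varphi_2(q)$, and $x_n=v(Q)$ for $n_Q\le n<n_{Q+1}$. Klass's event then has the same probability as the event that $Z(v(Q),Q)=0$ infinitely often. By~\eqref{jordan}, the $\asymp Q^2$ indices $n$ in the $Q$--th block satisfy $p_n\asymp\lambda(Q)/Q^3$ and $np_n=\kappa\lambda(Q)/\zeta(3)+o(1)$. Klass's series and the one in (d) therefore converge together.
\end{proof}

\begin{proof}[Proof of part (a) of the Second Main Theorem]
By Proposition~\ref{pois} with $R=Q$, it suffices to consider $(Z^*,Z)$. The numbers of points of $\Pi'$ in the sets $(Q/(k+1),Q/k]\times[0,v(Q)]$ are independent Poisson variables. Each such point has weight $k$ in $Z$. By~\eqref{jordan}, the means tend to those of the $Y_k$. Finally, the probability that some point in $[1,Q/k]\times[0,v(Q)]$ occurs is $O(k^{-3})$, uniformly in $Q$.
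\end{proof}

\section{Correlations between Vertical Sections}\label{sec3}

This section proves Proposition~\ref{cov}. Its two lemmata are needed again in Sections~\ref{sec4} and~\ref{sec5}.

\subsection{The Main Estimates}

\begin{lem}[Decorrelation]\label{decor}
Let $T_0\le s<s'$. Let $F$ and $F'$ be real, square--integrable functionals of the path on $[T_0,s]$ and on $[s',\infty)$. Assume that they are unchanged when $1/b$ and $1/b'$, respectively, are added to the path. Put
\[F_n=\int_0^1F(B-B(s)+y)\,e^{-2\pi iny}\,\mathrm dy,\]
and define $F'_n$ likewise from $F'$ and $s'$. Then
\[\tC(F,F')=\sum_{0\ne n\in[b,b']\Z}\overline{\E F_n}\cdot\E F'_n\cdot e^{-2\pi^2n^2(s'-s)}.\]
In particular, $|\tC(F,F')|\le\exp\left(-2\pi^2[b,b']^2(s'-s)\right)\cdot(\tE F^2\cdot\tE F'^2)^{1/2}$.
\end{lem}

\begin{proof}
By (P2) and Parseval's identity,
\[\tE[FF'\mid\mathcal I]=\sum_{n\in\Z}\overline{F_n}\,F'_n\,e^{2\pi in(B(s')-B(s))}.\]
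The three factors in each term depend on increments over disjoint time intervals, so they are independent. The term $n=0$ has mean $\tE F\cdot\tE F'$. By periodicity, a term vanishes unless $b$ and $b'$ both divide $n$. The Cauchy--Schwarz inequality and Parseval's identity justify taking the expectation term by term, and they give the last claim.
\end{proof}

A \emph{column} $c$ with denominator $q$ and radius $\eps\le1$ consists of three objects:
\begin{itemize}
\item an $\eps$--inner abscissa $t=p/q$;
\item a set $A\subset q^{-1}\Z$ invariant under translation by $1/b$;
\item a set $J$ equal either to $I(t,\eps)$ or to a shell $I(t,\eps_2)\setminus I(t,\eps_1)$, where $0\le\eps_1<\eps_2\le\eps$.
\end{itemize}
The column is \emph{full} if $A=q^{-1}\Z$. Put
\[X_c=\sharp(A\cap J),\qquad D_c=X_c-|A|\cdot|J|,\qquad\sigma=(\E|J|^2)^{1/2}.\]
Primes refer to a second column. Since $\tE[D_c\mid\mathcal I]=0$ by (P2),
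\begin{equation}\label{split}
\tC(X_c,X_{c'})=|A|\,|A'|\,\Cov(|J|,|J'|)+\tE[D_cD_{c'}].
\end{equation}
The first term is at most $qq'\sigma\sigma'$ in absolute value, and it vanishes if the windows are disjoint.

\begin{lem}[Pairs of Columns]\label{pairs}
\begin{itemize}
\item[(i)] One has $|\tE D_cD_{c'}|\ll g\min\{\E|J|,\E|J'|\}+qq'\sigma\sigma'$. The second term may be omitted if both columns are full.
\item[(ii)] Assume that $t=t'$, $J=I(t,\eps)$ and $J'=I(t,\eps')$. Then the $\tP$--mean number of pairs of distinct ordinates in $(A\cap J)\times(A'\cap J')$ is at most $qq'\sigma\sigma'$, and
\[\tE D_cD_{c'}=|A\cap A'|\cdot h(\min\{\eps,\eps'\})+O(qq'\sigma\sigma').\]
\item[(iii)] If $|t-t'|\ge2(\eps+\eps')$, then $|\tE D_cD_{c'}|\ll qq'\sigma\sigma'e^{-[b,b']}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $H(u)=|J\cap(J'+u)|$, and let $n_k$ be the number of $y\in A\cap[0,1)$ with $y-k/m\in A'$. Then $n_k\le g$, with equality for full columns, and $n_0=|A\cap A'|$. Averaging over the vertical shift gives
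\[\tE[X_cX_{c'}\mid\mathcal I]=\sum_{k\in\Z}n_kH(k/m),\]
and $\tE[D_cD_{c'}\mid\mathcal I]$ is this sum minus $|A||A'||J||J'|$.

Suppose that $J$ and $J'$ are intervals. Then $H$ has integral $|J||J'|$ and maximum $\min\{|J|,|J'|\}$, and its superlevel sets are intervals. Counting the points of $m^{-1}\Z$ in each of them gives
\[\Big|\sum_kH(k/m)-m|J||J'|\Big|\le\min\{|J|,|J'|\}.\]
Since $gm=qq'$ and since a shell is a union of two intervals, (i) follows.

In (ii), the intervals are nested, so that $H$ is maximal at $0$. Hence $\sum_{k\ne0}H(k/m)\le m|J||J'|$. The terms with $k\neq0$ count the pairs of distinct ordinates, and both claims follow.

In (iii), the gap between the windows is at least $|t-t'|/2\ge1/(2[b,b'])$. Apply Lemma~\ref{decor} to $D_c$ and $D_{c'}$, whose Fourier coefficients are bounded by $q|J|$ and $q'|J'|$. This yields the bound $qq'\sigma\sigma'\sum_{k\ne0}\exp(-\pi^2k^2[b,b'])$.
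\end{proof}

Call a pair of columns \emph{far} if (iii) applies and \emph{near} otherwise. The sum of $e^{-[b,b']}$ over all pairs of rationals in $[T_1,T_2]$ is $\ll\sum_{b,b'}bb'e^{-\max\{b,b'\}}\ll1$. For fixed denominators and radii, the far pairs therefore contribute $O(qq'\sigma\sigma')$ in total.

\subsection{Completion of the Proof of the Covariance Estimates}

\begin{proof}[Proof of Proposition~\ref{cov}]
(1) The variable $X_q$ is a sum over full columns in which $J$ is a shell. One has $\E|J|=h(\eps_2)-h(\eps_1)\ll\theta\sqrt\eps$. Moreover, $|J|$ is at most $2(\eps_2-\eps_1)$ plus the ranges of $B$ over two intervals of length $\eps_2-\eps_1$. Hence $\sigma^2\ll\eps_2-\eps_1\ll\theta\eps$.

By (P3), there are $O(g+qq'\eps)$ near pairs. By~\eqref{split} and Lemma~\ref{pairs}(i), each contributes $O(\theta g\sqrt\eps+\theta qq'\eps)$. The far pairs contribute $O(\theta qq'\eps)$. The claim follows.

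\medskip\noindent(2) Take $A=\{r/q:\gcd(p,q,r)\le K_q\}$ and $J=I(p/q,\eps_q)$. The set $A$ has period $1/b$ because $\gcd(p,q)=q/b$. Note that $\sigma\ll\sqrt{\eps_q}$ and that $gqq'\sqrt{\eps_q\eps_{q'}}\ll f_qf_{q'}/m$. The far pairs thus contribute $O(f_qf_{q'}/m)$. The near pairs with $t\ne t'$ contribute
\[\ll qq'(\eps_q+\eps_{q'})\left(g\sqrt{\min\{\eps_q,\eps_{q'}\}}+qq'\sqrt{\eps_q\eps_{q'}}\right)\ll f_qf_{q'}\left(\frac1m+\eps_q+\eps_{q'}\right).\]
The $O(g)$ pairs with $t=t'$ contribute $O(f_qf_{q'}/m)$, apart from the main terms in Lemma~\ref{pairs}(ii). All these bounds sum to $O(\Upsilon(Q))$.

It remains to sum the main terms, and one may assume that $q'\le q$. A point common to two columns has both coordinates in $g^{-1}\Z$. Then $q/g$ divides $\gcd(p,q,r)$, whence $q/g\le K_q$. Also, $|A\cap A'|\le g$. For each $k$, at most $k$ integers $q'\le q$ satisfy $q/g=k$. The main terms therefore add up to
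\[\ll\sum_{q\le Q}\sqrt{\eps_q}\sum_{k\le K_q}k\cdot\frac{q^2}{k^2}\ll\Xi(Q)\log K_Q.\qedhere\]
\end{proof}

\section{Comparison with the Poisson Model}\label{sec4}

Propositions~\ref{pois} and~\ref{transfer} are established here. Conditionally on $\mathcal S_R$, the path consists of independent Brownian bridges. Each of them rarely captures a point, which allows an argument in the manner of Le Cam~\cite{LC}.

\subsection{Approximation in Total Variation}

For a finite point process $X$ with $|X|$ points, let $\E X$ be its intensity measure and put $\beta(X)=\E[|X|(|X|-1)]$. The law of $X$, restricted to configurations with one point, differs from $\E X$ by a measure of mass at most $\beta(X)$. Moreover, $\bP(|X|\ge2)\le\beta(X)$. Writing $\|\cdot\|$ for the total variation norm, one deduces that
\begin{align}
\tv(X,X')&\ll\|\E X-\E X'\|+\beta(X)+\beta(X'),\label{tv1}\\
\|\E X-\E X'\|&\ll\tv(X,X')+\beta(X)+\beta(X').\label{tv2}
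\end{align}

\begin{proof}[Proof of Proposition~\ref{pois}]
Let $R$ be large, and put $\tau=\tau_R$ and $\eps=v_R^2$. The intervals $[k\tau,(k+1)\tau]$ are called \emph{cells}.

\medskip\noindent\emph{Step 1: good abscissae.} Call $t$ \emph{good} if it is $\eps$--inner and $R^{3/4}<b\le R$. Above any $t$, there are at most $R^2/b$ points per unit height with denominator at most $R$. The other abscissae with a nonempty section thus carry $O(R^{11/4})$ such points in all. By (P2), they contribute to $\Pi_R$ with probability $O(R^{11/4}v_R)=O(R^{-1/8})$, and they are discarded.

A good $t$ does not lie in $\tau\Z$, since $b>1/\tau$. Its distance to $\tau\Z$ is therefore at least $\tau/b>2\eps$, and its window lies inside one cell. Let $\Pi_t$ be the part of $\Pi_R$ coming from $t$, and let $\pi_t$ be its intensity under $\tP$. Let $\Pi_{(k)}$ and $\pi_{(k)}$ be their sums over the good $t$ in the $k$--th cell. Conditionally on $\mathcal S_R$, the processes $\Pi_{(k)}$ are independent.

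\medskip\noindent\emph{Step 2: two points in one cell.} By (P3), there are $O(R^4\tau)$ pairs of full columns with $J=I(t,\eps)$, with denominators at most $R$, and lying in a common cell. Their abscissae are either equal or at least $R^{-2}>4\eps$ apart. By~\eqref{split} and Lemma~\ref{pairs}(ii) and (iii), each pair captures on average $O(R^2\eps)$ pairs of distinct points. Also, $\|\pi_{(k)}\|\ll v_RR^3\tau$. Under either of $\bP$ and $\tP$, it follows that
\begin{equation}\label{beta}
\sum_t\beta(\Pi_t)+\sum_k\beta(\Pi_{(k)})+\sum_k\|\pi_{(k)}\|^2\ll R^6\eps\tau\ll R^{-1/4}.
\end{equation}

\medskip\noindent\emph{Step 3: one abscissa.} Fix a good $t$, and let $\omega$ be the process of increments of $B$ over its window. Translation by $1/b$ preserves the denominators of the points above $t$. Thus $\Pi_t$ is a function of $\omega$ and of $B(t-\eps)$ modulo $1/b$. Under $\tP$, these two are independent and the second is uniform.

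Now work under $\bP$. The window cuts its cell into three intervals of lengths $u_1$, $2\eps$ and $u_2$. Let $G_1$, $G_0$ and $G_2$ be the increments of $B$ over them. The centred Gaussian variable
\[G=G_1-\frac{u_1}{u_1+u_2}(G_1+G_2)\]
is independent of $(\mathcal S_R,\omega)$, whereas $B(t-\eps)-G$ is determined by $(\mathcal S_R,\omega)$. The variance of $bG$ is
\[\frac{b^2u_1u_2}{u_1+u_2}\ge\frac{b\tau}4\ge\frac{R^{1/4}}8.\]
Expand the density of $bG$ modulo $1$ in a Fourier series. It follows that, given $(\mathcal S_R,\omega)$, the law of $B(t-\eps)$ modulo $1/b$ is within $O(\exp(-R^{1/4}))$ of the uniform law.

The conditional law of $\omega$ given $\mathcal S_R$ depends only on $Y=G_1+G_0+G_2$. Its mean distance to the law of $\omega$ equals the distance between the law of $(\omega,Y)$ and the product of its marginals. As $G_1+G_2$ is independent of $\omega$, this is at most
\[2\,\tv\big((\omega,Y),(\omega,G_1+G_2)\big)\ll\frac{\E|G_0|}{\sqrt\tau}\ll\sqrt{\frac\eps\tau}\ll R^{-21/8}.\]
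The conditional law of $\Pi_t$ is therefore within $O(R^{-21/8})$, on average, of its law under $\tP$. There are $O(R^2)$ good abscissae, so~\eqref{tv2} and~\eqref{beta} give
\begin{equation}\label{intens}
\sum_t\E\left\|\E[\Pi_t\mid\mathcal S_R]-\pi_t\right\|\ll R^{-1/4}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Apply~\eqref{tv1} in each cell, conditionally on $\mathcal S_R$, with $X'$ a Poisson process of intensity $\pi_{(k)}$. Then $\beta(X')=\|\pi_{(k)}\|^2$. By conditional independence, \eqref{beta} and~\eqref{intens}, the conditional law of $\sum_k\Pi_{(k)}$ is within $O(R^{-1/4})$, on average, of the law of a Poisson process with intensity $\sum_t\pi_t$.

This intensity gives mass $n_qh(v^2)$ to $\{q\}\times[0,v]$, where $n_q$ counts the points with denominator $q$, good abscissa and ordinate in $[0,1)$. By M\"obius inversion, $[T_1,T_2]\times[0,1)$ contains $T\varphi_2(q)+O(\sum_{k\mid q}k)$ points with denominator $q$. With Step~1, this gives
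\[\sum_{q\le R}|n_q-T\varphi_2(q)|\ll R^{11/4}.\]
Since $Th(v^2)=3\kappa v+2Tv^2$, the measure $\sum_t\pi_t$ differs from the intensity of $\Pi'_R$ by $O(R^{11/4}v_R+R^3v_R^2)=O(R^{-1/8})$ in norm. This also bounds the distance between the two Poisson laws.
\end{proof}

\subsection{Transference of Almost Sure Statements}

\begin{proof}[Proof of Proposition~\ref{transfer}]
Put $R_k=\exp(1.01^k)$, and fix an integer $L$ with $1.01^L\ge200$. Let $E_k$ be the event that $(\cN^*,\cN)(\delta(Q),Q)\in A_Q$ for some $Q\in\mathcal Q\cap(R_{k-1},R_k]$. Let $E'_k$ be its analogue in the model. For such $Q$, one has $v(Q)\le Q^{-2.95}\le v_{R_k}$. Thus $E_k$ and $E'_k$ are given by the same condition on $\Pi_{R_k}$ and $\Pi'_{R_k}$. By Proposition~\ref{pois},
\begin{equation}\label{summable}
\sum_k\E\left|\bP(E_k\mid\mathcal S_{R_k})-\bP(E'_k)\right|<\infty.
\end{equation}

Assume first that, almost surely, only finitely many $E'_k$ occur. Deleting the points of $\Pi'$ with $q\le R_{k-L}$ alters $E'_k$ by an event of probability $O(R_{k-L}^3v_{R_k})=O(1/R_k)$. The altered events are independent along each residue class modulo $L$. The second Borel--Cantelli Lemma then forces $\sum\bP(E'_k)<\infty$. By~\eqref{summable}, $\sum\bP(E_k)<\infty$, which gives the first claim.

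In the remaining case, $\sum\bP(E'_k)=\infty$. Write $R=R_k$. Let $\widehat E_k$ be the event $E_k$ evaluated for the piecewise linear interpolation of $B$ with mesh $\tau_{R_{k+L}}\le R^{-100}$. This event belongs to $\mathcal S_{R_{k+L}}$.

With probability $1-O(1/R)$, the interpolation is within $R^{-40}$ of $B$ on $[T_1,T_2]$. In that case, $E_k$ and $\widehat E_k$ can differ only if some point $z$ with $q(z)\le R$ satisfies $|d(z)-v(Q)^2|\le R^{-40}$ for one of the at most $R$ relevant values of $Q$. By (P1)--(P3), the mean number of such points is $O(R\cdot R^3\cdot R^{-20})$ above the $2v_R^2$--inner abscissae and $O(R^2v_R)$ above the others. Hence $\sum\bP(E_k\,\triangle\,\widehat E_k)<\infty$.

Together with~\eqref{summable}, this shows that $\sum\bP(\widehat E_k\mid\mathcal S_{R_k})$ diverges almost surely along some residue class modulo $L$. L\'evy's conditional Borel--Cantelli Lemma~\cite[Corollary~2.3]{HH} states that events adapted to a filtration occur infinitely often almost everywhere on the set where the sum of their conditional probabilities, given the preceding $\sigma$--algebra, diverges. Almost surely, infinitely many $\widehat E_k$ thus occur, and so do infinitely many $E_k$.
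\end{proof}

\section{Gaussian Fluctuations}\label{sec5}

This last section proves part (b) of the Second Main Theorem. The count is split into a weighted sum of lengths of sections and a discrepancy. The former decides the matter when $\eps Q^2\gg1$. When $\eps Q^2\to0$, the two are treated together by a martingale argument.

Let $\mathcal T$ be the set of $\eps$--inner rationals with $b\le Q$, and put
\[w(t)=\sum_{q\le Q,\;b\mid q}q\;\le\;\frac{Q^2}b.\]
For $t\in\mathcal T$, let $X_t$ and $D_t$ be the sums of $X_c$ and $D_c$ over the full columns with abscissa $t$, with $q\le Q$ and with $J=I(t,\eps)$. Then $X_t=w(t)|I(t,\eps)|+D_t$. Set
\[S=\sum_{t\in\mathcal T}w(t)\left(|I(t,\eps)|-h(\eps)\right).\]
The abscissae which are not inner contribute $O(\sqrt\eps\,Q^2)$ in mean, and $h(\eps)\sum_{t\in\mathcal T} w(t)=M+O(\sqrt\eps\,Q^2)$. Since $\eps Q^4=o(V)$, it suffices to prove that $(S+\sum_tD_t)/\sqrt V$ is asymptotically standard normal.

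For $K\ge1$, the elementary bound $\sum_{k,l\le x}\gcd(k,l)\ll x^2\log2x$ gives
\begin{equation}\label{smallb}
\sum_{t\in\mathcal T,\;b\le Q/K}\ \sum_{q,q'\le Q,\;b\mid g}g\ll\sum_{b\le Q/K}Q^2\log\frac{2Q}b\ll Q^3\,\frac{\log2K}K.
\end{equation}
Apply Lemma~\ref{pairs}(i) to the near pairs of full columns. Those with $t=t'$ are controlled by~\eqref{smallb}. The others contribute $O(\eps^{3/2}\sum gqq')=O(\eps Q^4)$, as $\eps\le1/Q$. The far pairs also contribute $O(\eps Q^4)$. Therefore
\begin{equation}\label{Dsmall}
\tE\Big(\sum_{t\in\mathcal T,\;b\le Q/K}D_t\Big)^2\ll\lambda\,\frac{\log2K}K+\eps Q^4.
\end{equation}

\subsection{The Lengths of the Sections}\label{secS}

By scaling, $\Cov(|I(t,\eps)|,|I(t',\eps)|)=\eps\rho((t-t')/\eps)$. The function $\rho$ is continuous and positive definite, and it vanishes outside $(-2,2)$. By (P1), $\rho(0)=8\log2-16/\pi>0$.

Furthermore, $\rho\ge0$. Indeed, Royen's Gaussian correlation inequality~\cite{Ro} states that two closed, convex, centrally symmetric sets are nonnegatively correlated under a centred Gaussian measure on $\R^n$. The range over a finite set of times is a seminorm, so the inequality applies to the sublevel sets of two such ranges. Integrating over the levels and refining the sets of times gives $\rho\ge0$. In particular, $c_3>0$.

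\begin{lem}[Fluctuations of the Lengths]\label{lemS}
As $Q\to\infty$ with $\eps\le1/Q$,
\[\V[S]\sim T\left(c_2\,\eps Q^4\log Q+c_3\,\eps^2Q^6\right),\]
and $S/\sqrt{\V[S]}$ converges in law to a standard normal variable.
\end{lem}

\begin{proof}
By~\eqref{g1}, the diagonal part of the variance is
\begin{equation}\label{diag}
\eps\rho(0)\sum_{t\in\mathcal T}w(t)^2=\eps\rho(0)\sum_{q,q'\le Q}qq'(Tg+O(1))\sim Tc_2\,\eps Q^4\log Q.
\end{equation}
The rest is $\eps\Sigma$, where $\Sigma$ is the sum of $w(t)w(t')\rho((t-t')/\eps)$ over distinct $t,t'\in\mathcal T$. By (P3), $\Sigma\ll\eps Q^6$, which is negligible when $\eps Q^2$ is bounded. After passing to subsequences, it remains to show that
\begin{equation}\label{offdiag}
\Sigma\sim T\eps W^2\int\rho\qquad\text{when }\eps Q^2\to\infty,\qquad\text{where }W=\frac{Q^3}3.
\end{equation}

Put $b_0=1/(2\eps Q)=o(Q)$. A rational with $b\le b_0$ is at least $2\eps$ away from every other rational with denominator at most $Q$, so it does not contribute to $\Sigma$. Let $\nu$ be the $1$--periodic measure with mass $w(t)$ at each $t$ such that $b_0<b\le Q$. Over one period, the omitted weights add up to $O(b_0Q^2)=o(W)$. The squares of the retained weights add up to $O(Q^4\log(2+\eps Q^2))=o(\eps W^2)$.

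For measures on $\R/\Z$, let $\langle\alpha,\alpha'\rangle$ be the integral of $\sum_{n\in\Z}\rho((t-t'+n)/\eps)$ against $\alpha\otimes\alpha'$. This form is positive semidefinite. By (P3),
\[\langle\nu,\nu\rangle=\eps\sum_{q,q'\le Q}(qq')^2\cdot\frac1{m\eps}\sum_{k\ne0}\rho\left(\frac k{m\eps}\right)+o(\eps W^2).\]
The Riemann sums which appear here are bounded, and they tend to $\int\rho$ as $m\eps\to\infty$. All but $o(Q^2)$ pairs $(q,q')$ satisfy $m\eps\ge(\eps Q^2)^{1/2}$. Hence $\langle\nu,\nu\rangle\sim\eps W^2\int\rho$. Since $\langle\alpha,\mathrm dt\rangle$ is $\eps\int\rho$ times the mass of $\alpha$, it follows that
\[\langle\nu-W\mathrm dt,\;\nu-W\mathrm dt\rangle=o(\eps W^2).\]

Let $\nu_0$ be the image in $\R/\Z$ of the restriction of $\nu$ to $\mathcal T$. Its mass is $\sim TW$. Also, $\langle\nu_0,\nu_0\rangle\ll\eps W^2$, because $\nu_0\le(T+1)\nu$ and $\rho\ge0$. By the Cauchy--Schwarz inequality,
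\[\langle\nu_0,\nu\rangle=W\langle\nu_0,\mathrm dt\rangle+o(\eps W^2)\sim T\eps W^2\int\rho.\]
The left--hand side differs from $\Sigma$ by diagonal terms, which are $o(\eps W^2)$, and by pairs within $3\eps$ of $T_1$ or $T_2$. An interval of length $O(\eps)$ carries a total weight $O(Q^2)$, so these pairs contribute $O(Q^4)=o(\eps W^2)$. This proves~\eqref{offdiag}.

For the limit law, write $S=\sum_kS_k$, where $S_k$ collects the abscissae in $[2k\eps,2(k+1)\eps)$. Let $w_k$ be their total weight. The $S_k$ are centred and $1$--dependent, and $\E|S_k|^3\ll\eps^{3/2}w_k^3$. One has $w_k\ll Q^2$, and (P3) gives
\[\eps\sum_kw_k^2\ll\eps\sum_{q,q'\le Q}qq'(g+qq'\eps)\ll\V[S].\]
Hence $\V[S]^{-3/2}\sum_k\E|S_k|^3\ll(\log Q)^{-1/2}$. By the Berry--Esseen theorem for $1$--dependent variables~\cite[Theorem~2.6]{CS}, the Kolmogorov distance from $S/\sqrt{\V[S]}$ to the standard normal law is at most a constant times this ratio.
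\end{proof}

\subsection{Completion of the Proof of the Second Main Theorem}

After passing to subsequences, one may assume that $x=\sqrt\eps\,Q$ is either bounded away from $0$ or tends to $0$.

\begin{proof}[Proof of part (b) when $x\gg1$]
Here $\lambda\ll\eps Q^4=o(V)$. By~\eqref{Dsmall} with $K=1$, the sum $\sum_tD_t$ is $o(\sqrt V)$ in probability. Moreover, $\V[S]\sim V$, and Lemma~\ref{lemS} gives the result.
\end{proof}

\begin{proof}[Proof of part (b) when $x\to0$]
Note that $\lambda=xQ^2$, that $\eps Q^4=x\lambda$ and that $\eps^2Q^6=x^3\lambda$. Let $K$ tend to infinity so slowly that
\[K^4=o(\lambda),\qquad K^2x\to0,\qquad K\le\sqrt Q.\]
Let $\mathcal T'$ be the set of $t\in\mathcal T$ with $b>Q/K$. It has $O(Q^2)$ elements, each of which carries fewer than $K$ columns. By~\eqref{Dsmall}, the terms $D_t$ with $t\notin\mathcal T'$ may be discarded.

\medskip\noindent\emph{Step 1: a martingale.} Let $(\mathcal F_s)$ be the filtration of $B$. Put $\tau=1/(2Q^2)$ and $s_t=t-\eps-\tau$. For large $Q$, one has $s_t\ge T_0$, so that conditional expectations given $\mathcal F_{s_t}$ are the same under $\bP$ and $\tP$. Define $a_t=\E[D_t\mid\mathcal F_{s_t}]$ and
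\[\Delta_t=w(t)\left(|I(t,\eps)|-h(\eps)\right)+(D_t-a_t)\,\mathbf 1_{\mathcal T'}(t),\qquad u_t=\E[\Delta_t^2\mid\mathcal F_{s_t}].\]
If $t<t'$ belong to $\mathcal T$, then $t'-t\ge Q^{-2}$, whence $t+\eps\le s_{t'}$. Ordered by $t$, the $\Delta_t$ are thus martingale differences.

For $t\notin\mathcal T'$, the variable $u_t$ is constant. For $t\in\mathcal T'$, both $a_t$ and $u_t$ are functions of $B(s_t)$ of period $1/b$. Distinct $t,t'\in\mathcal T'$ satisfy $|s_t-s_{t'}|\ge1/[b,b']$ and $[b,b']\ge\sqrt Q$, so the exponential factor in Lemma~\ref{decor} is at most $e^{-\sqrt Q}$. Since $\tE a_t=0$, this yields
\begin{equation}\label{orth}
\tE\Big(\sum_{t\in\mathcal T'}a_t\Big)^2\ll\sum_{t\in\mathcal T'}\tE a_t^2,\qquad
\tE\Big(\sum_{t\in\mathcal T}(u_t-\tE u_t)\Big)^2\ll\sum_{t\in\mathcal T'}\tE\Delta_t^4.
\end{equation}

\medskip\noindent\emph{Step 2: the drift.} For a full column with denominator $q$, the Fourier coefficients of $D_c$ are supported on the nonzero multiples of $q$, and their means are at most $qh(\eps)$ in modulus. Conditioning on $\mathcal F_{s_t}$ multiplies the $n$--th mean coefficient by $e^{-2\pi^2n^2\tau}$. Hence
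\[|\E[D_c\mid\mathcal F_{s_t}]|\le qh(\eps)\sum_{k\ne0}e^{-2\pi^2k^2q^2\tau}\ll\sqrt{\eps/\tau}\ll x.\]
Thus $|a_t|\ll Kx$ on $\mathcal T'$, and $\sum_{t\in\mathcal T'}\tE a_t^2\ll K^2x\lambda=o(\lambda)$. By~\eqref{orth}, the sum $\sum_{t\in\mathcal T'}a_t$ is $o(\sqrt V)$ in probability. It remains to treat $\sum_t\Delta_t$.

\medskip\noindent\emph{Step 3: fourth moments.} A full column satisfies $X_c\le1+q|J|$. By (P1) and (P2),
\[\tE X_c^4\le\E\left[q|J|(1+q|J|)^3\right]\ll x.\]
For $t\in\mathcal T'$, one has $\Delta_t=X_t-\E[X_t\mid\mathcal F_{s_t}]$, so that $\tE\Delta_t^4\ll K^4x$. For $t\notin\mathcal T'$, one has $\tE\Delta_t^4\ll\eps^2Q^8/b^4$. Therefore
\begin{equation}\label{fourth}
\sum_{t\in\mathcal T}\tE\Delta_t^4\ll K^4\lambda+\eps^2Q^8=o(V^2).
\end{equation}

\medskip\noindent\emph{Step 4: the variance.} Since $\tE[D_t\mid\mathcal I]=0$,
\[\sum_{t\in\mathcal T}\tE u_t=\eps\rho(0)\sum_{t\in\mathcal T}w(t)^2+\sum_{t\in\mathcal T'}\tE D_t^2-\sum_{t\in\mathcal T'}\tE a_t^2.\]
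By Lemma~\ref{pairs}(ii), \eqref{smallb} and~\eqref{g2},
\[\sum_{t\in\mathcal T'}\tE D_t^2=h(\eps)\Big(\sum_{q,q'\le Q}g\,(Tg+O(1))+o(Q^3)\Big)+O(K^2\eps Q^4)\sim Tc_1\lambda.\]
Together with~\eqref{diag} and Step~2, this gives $\sum_t\tE u_t\sim V$. By~\eqref{orth} and~\eqref{fourth}, $V^{-1}\sum_tu_t\to1$ in probability. This convergence and the bound~\eqref{fourth} also hold under $\bP$, by (P2).

The martingale central limit theorem~\cite[Corollary~3.1 and the remarks after it]{HH} states that the row sums of an array of martingale differences are asymptotically standard normal if the conditional variances have a sum tending to $1$ in probability and the conditional Lindeberg condition holds. The latter follows from~\eqref{fourth}. Hence $V^{-1/2}\sum_t\Delta_t$ is asymptotically standard normal, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{VV} R.~C. Vaughan and S.~Velani, Diophantine approximation on planar curves: the convergence theory, \emph{Invent. Math.} 166 (2006), 103--124.

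\bibitem{H} J.-J. Huang, Rational points near planar curves and Diophantine approximation, \emph{Adv. Math.} 274 (2015), 490--515.

\bibitem{Sp} V.~G. Sprind\v{z}uk, \emph{Metric Theory of Diophantine Approximations}, Winston \& Sons, 1979.

\bibitem{APZ} F.~Adiceam, V.~Pavlenkov and E.~Zorin, Rational points and Brownian motion, arXiv:2608.21632 (2026).

\bibitem{APZ2} F.~Adiceam, V.~Pavlenkov and E.~Zorin, Rational points near monofractal curves and the Strong Oscillation Principle, arXiv:2609.16377 (2026).

\bibitem{DFV} D.~Dolgopyat, B.~Fayad and I.~Vinogradov, Central limit theorems for simultaneous Diophantine approximations, \emph{J. \'Ec. polytech. Math.} 4 (2017), 1--35.

\bibitem{BG} M.~Bj\"orklund and A.~Gorodnik, Central limit theorems for Diophantine approximants, \emph{Math. Ann.} 374 (2019), 1371--1437.

\bibitem{Fe} W.~Feller, The asymptotic distribution of the range of sums of independent random variables, \emph{Ann. Math. Statist.} 22 (1951), 427--432.

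\bibitem{Sc} W.~M. Schmidt, A metrical theorem in Diophantine approximation, \emph{Canad. J. Math.} 12 (1960), 619--631.

\bibitem{Kl} M.~J. Klass, The Robbins--Siegmund series criterion for partial maxima, \emph{Ann. Probab.} 13 (1985), 1369--1370.

\bibitem{LC} L.~Le Cam, An approximation theorem for the Poisson binomial distribution, \emph{Pacific J. Math.} 10 (1960), 1181--1197.

\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and its Application}, Academic Press, 1980.

\bibitem{Ro} T.~Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem{CS} L.~H.~Y. Chen and Q.-M. Shao, Normal approximation under local dependence, \emph{Ann. Probab.} 32 (2004), 1985--2028.

\end{thebibliography}
\end{document}
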